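\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\ap}{\alpha'}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\FP}{\mathop{\rm FP}\nolimits}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bX}{{\bf X}}

\begin{document}

\begin{center}
{\Large\bf All order Ramond-Ramond couplings on D-branes\\[2mm] for any number of open strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hatefi and Park matched the massless poles of the disk amplitude $\lan V_CV_\phi V_AV_A\ran$ with higher derivative couplings on D-branes, and later work has added contact terms for three open strings. We carry out the matching for one Ramond-Ramond field and any number of gauge fields and scalars. We give a local, gauge invariant, non-abelian action whose vertices are finite sums of products of Koba-Nielsen type integrals. We prove that its tree diagrams equal the disk amplitudes, poles and contact terms alike, to all orders in $\ap$. The corrections to Myers' action involve the Ramond-Ramond field only through its field strength. We evaluate the first correction to all orders in the open string fields. It has two extra derivatives, begins with a coefficient $\zeta(3)$, and vanishes for a single brane.
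\end{abstract}

\section{Introduction}

D-branes are the sources of the Ramond-Ramond (RR) fields \cite{Pol}. For $N$ coincident branes the low energy coupling is Myers' action \cite{Myers}, in which the transverse scalars enter through a pull-back, a Taylor expansion and commutators. Disk amplitudes contain infinitely many corrections to this action. It is natural to ask for one local action that accounts for all of them.

Following \cite{H10}, Hatefi and Park \cite{HP} computed $\lan V_CV_\phi V_AV_A\ran$. They gave two scalar two gauge field couplings to all orders in $\ap$, up to terms that vanish on shell, and compared the resulting massless poles with the string amplitude. In the $(s+t+u)$-channel the comparison was displayed for the first five orders, and contact terms were set aside. Contact terms have since been studied for many choices of three open strings \cite{Hlater,HH}. As \cite{HH} points out, such amplitudes leave derivative orderings and commutator terms undetermined.

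The amplitudes themselves are understood at any multiplicity. They are combinations of pure open string amplitudes \cite{ST}, and in the bosonic string their low energy limits have been related to form factors \cite{Cao}. Without closed strings, Jejjala has recently constructed the non-abelian action at every multiplicity and every order in $\ap$ \cite{Jej}.

In this paper we solve the matching problem in the presence of the RR field. We treat $\lan V_CV_1\cdots V_m\ran$ for every $m$, every mixture of gauge fields and scalars, and every rank of $C$, and we reproduce the whole amplitude from a single local action.

The construction uses several older ideas. That the expectation value of a supersymmetric Wilson loop should give the effective action was proposed and tested in \cite{AT,CLNY}. Its Ramond sector version gives the leading Wess-Zumino term \cite{KL} and has been used to compute abelian derivative corrections \cite{Has,Wyl}. Our formula for the variation of the action is a regulated form of the gradient formula of boundary superstring field theory \cite{BSFT}. The links between amplitudes, renormalization group flow and singular changes of coupling coordinates are discussed in \cite{RG}. What we add is an explicit formula for all the renormalized non-abelian vertices, a proof to all orders that they reproduce the RR amplitudes, and the non-abelian two-derivative correction to Myers' action.

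The paper is arranged as follows. Section 2 writes the string amplitude as an integral over the boundary circle. In section 3 we state the action, verify the matching and evaluate some of the couplings. Section 4 concludes. Appendix A collects conventions, and Appendix B treats two open strings as a check.

\section{String amplitude computations}

We consider $N$ BPS D$_p$-branes in flat space, with $2\le p\le 8$. The gauge field and scalars are combined into one anti-Hermitian field $A_\mu=i(A_a,\phi_i)$, which depends only on the world volume coordinates. We write
\[
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu],\qquad \nabla_\mu=\partial_\mu+[A_\mu,\cdot\,].
\]
The $j$-th open string is a plane wave $a_j=\xi_je^{ik_j\cdot x}$ with Chan-Paton matrix $\lambda_j$, and $s_{ij}=2\ap k_i\cd k_j$. On the boundary circle $y=e^{it}$ the vertex operators are
\begin{equation}
V^{(-1)}_a=\xi\cd\psi\,e^{ik\cdot X},\qquad
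V^{(0)}_a=(\xi\cd\dot X+ik\cd\psi\;\xi\cd\psi)\,e^{ik\cdot X}.
\end{equation}

The RR vertex operator is that of \cite{HP}, in the $(-\frac12,-\frac12)$ picture. Its momentum is $q$, with $q_\parallel=-\sum k_j$. We let $H=dC$ include both a field strength and its dual, so that the chiral projector can be omitted. The polarization is then $\slashed HM_p$, with $M_p\propto\gamma^0\cdots\gamma^p$.

\subsection{Computation of $\lan V_CV_1\cdots V_m\ran$}

Place the closed string at the centre of the disk. After doubling, its two halves sit at $y=0$ and $y=\infty$, with momenta $q_{L,R}=\frac12(q_\parallel\pm q_\perp)$. In the coordinate $t$ the ghost and superghost correlators are constants. Put
\[
G(t)=-\ap\log\big(4\sin^2\tfrac t2\big),\qquad w=\ap q_\perp .
\]
By momentum conservation the exponentials give $\prod_{i<j}|2\sin(t_{ij}/2)|^{s_{ij}}$. The contraction of $\dot X(t_j)$ with the other exponentials is
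\[
-2i\ap\partial_{t_j}\Big[q_L\log y_j+\sum_{i\ne j}k_i\log(y_j-y_i)\Big]
=w-\ap k_j+i\sum_{i\neq j}k_iG'(t_{ji}),
\]
and the term $\ap k_j$ drops out because $\xi_j\cd k_j=0$.

The spin fields make $\psi$ periodic:
\[
\psi^\mu=\kappa\Big(\gamma^\mu+\sqrt2\sum_{l\ne0}\psi^\mu_le^{-ilt}\Big),\qquad \kappa^2=-i\ap .
\]
If products of zero modes are antisymmetrized, the contraction of two fermions is $\kappa^2(1+2\sum_{l>0}e^{-ilt})=G'(t)$. This is the Wick-like rule of \cite{LM}. We represent the antisymmetrized zero modes by Grassmann variables $\chi^\mu$. All correlators are then Gaussian, with mean values and propagators
\begin{equation}
X=x+wt,\quad\psi=\chi,\qquad
\lan X^\mu(t)X^\nu(0)\ran=\eta^{\mu\nu}G(t),\quad
\lan\psi^\mu(t)\psi^\nu(0)\ran=\eta^{\mu\nu}G'(t).
\label{gauss}
\end{equation}

For a polynomial $\omega(\chi)$, obtain $\slashed\omega$ by replacing $\chi^{\mu_1}\cdots\chi^{\mu_l}$ with $\kappa^l\Gamma^{\mu_1\cdots\mu_l}$. Define the pairing $(C,\omega)\propto{\rm tr}(\slashed CM_p\slashed\omega)$, normalized by $(C,1)=C_{0\cdots p}$. Appendix A shows that, when world volume momentum is conserved,
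\begin{equation}
\kappa\,(dC,\omega)=-(-1)^{|\omega|}(C,d_w\omega),\qquad d_w=\chi\cd\partial_x+w\cd\partial_\chi .
\label{adj}
\end{equation}
With the first open string in the $-1$ picture, the coefficient of $\Tr(\lambda_1\cdots\lambda_m)$ in the amplitude is
\begin{equation}
{\cal A}_m=\mu_p\kappa\,(H,\omega_m),\qquad
\omega_m=2\pi\!\!\int\limits_{0<t_2<\dots<t_m<2\pi}\!\!\Big\lan V^{(-1)}_{a_1}(0)\prod_{j\ge2}dt_j\,V^{(0)}_{a_j}(t_j)\Big\ran .
\label{amp0}
\end{equation}
The overall constant is fixed by the brane charge $\mu_p$. The integral converges for large ${\rm Re}\,s_{ij}$ and is defined elsewhere by analytic continuation.

To restore cyclic symmetry, introduce the odd derivation $Q$ with $QX=\psi$ and $Q\psi=\dot X$. For any smooth even periodic $G$, the Wick contractions (\ref{gauss}) are generated by $e^\Delta$, where
\begin{equation}
\Delta=\{Q,\cR\},\qquad
\cR=\frac12\int dt_1dt_2\,G(t_{12})\frac{\delta}{\delta\psi^\mu(t_1)}\frac{\delta}{\delta X_\mu(t_2)} .
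\label{Delta}
\end{equation}
This follows from $\{Q,\delta/\delta\psi\}=\delta/\delta X$ and $[Q,\delta/\delta X(t)]=\partial_t\,\delta/\delta\psi(t)$. Since $Q^2=\partial_t$ commutes with $\cR$, we have $[Q,\Delta]=0$. On the mean values $Q$ acts as $d_w$. Hence $\lan Q{\cal O}\ran=d_w\lan{\cal O}\ran$. Self-contractions only multiply a plane wave vertex by a constant, so the identity also holds for normal ordered vertices at separated points.

Now $QV^{(-1)}=V^{(0)}$ and $QV^{(0)}=\partial_tV^{(-1)}$. Total derivatives vanish for large ${\rm Re}\,s_{ij}$, so
\begin{equation}
{\cal A}_m=\mu_p\,(C,K^{\rm R}_m),\qquad
K^{\rm R}_m(a_1,\dots,a_m)=d_w\omega_m=\int_{\rm cyc}\Big\lan\prod_{j=1}^mdt_j\,V^{(0)}_{a_j}(t_j)\Big\ran .
\label{amp}
\end{equation}
The last integral is over all positions in the given cyclic order. We also use it to define $K^{\rm R}_m$ off shell. The same integral with mean values $X=x$, $\psi=0$ and the antiperiodic fermion propagator $-\ap/\sin(t/2)$ defines $K^{\rm NS}_m$. For a matrix valued field $b$ we write, in either sector,
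\begin{equation}
K[b]=N+\sum_{r\ge1}\frac1r\Tr K_r(b,\dots,b).
\end{equation}

\section{Couplings of any number of scalars and gauge fields}

The functional $K^{\rm R}$ has massless poles, so it is not a local action. To build one, consider the Wilson line, ordered from left to right, and its trace:
\begin{equation}
U(t_1,t_2)={\rm P}\exp\int_{t_1}^{t_2}dt\,\Big(A_\mu(X)\dot X^\mu+\tfrac12F_{\mu\nu}(X)\psi^\mu\psi^\nu\Big),\qquad W=\Tr U(0,2\pi).
\label{W}
\end{equation}
Let $\lan\;\ran^{\rm R}_\eps$ and $\lan\;\ran^{\rm NS}_\eps$ be the Gaussian averages with the mean values of section 2, with self-contractions included, and with the smooth propagators
\[
G_\eps=-\ap\log\big(\eps^2+4\sin^2\tfrac t2\big),\qquad
\lan\psi\psi\ran^{\rm R}_\eps=G'_\eps,\qquad
\lan\psi\psi\ran^{\rm NS}_\eps=\frac{-4\ap\sin\frac t2}{\eps^2+4\sin^2\frac t2}.
\]
For small momenta we define the finite part of a function of $\eps$ by
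\begin{equation}
\FP I=\oint_{|\nu|=1/2}\frac{d\nu}{2\pi i}\,\tilde I(\nu),\qquad
\tilde I(\nu)=\int_0^1d\eps\,\eps^{\nu-1}I_\eps ,
\label{FP}
\end{equation}
where $\tilde I$ is continued from large ${\rm Re}\,\nu$. In the derivative expansion this keeps the term with no power of $\eps$ or $\log\eps$. The action is
\begin{equation}
S=\int d^{p+1}x\,\big[-T_p\,\cL+\mu_p\,(C,\Omega)\big],\qquad
\cL=\FP\lan W\ran^{\rm NS}_\eps,\qquad\Omega=\FP\lan W\ran^{\rm R}_\eps .
\label{S}
\end{equation}
In position space $w$ stands for $-i\ap\partial_\perp$ acting on $C$.

We also need two maps defined on the infinite line. Let $\lan\;\ran_{\rm line}$ have mean values $X=x$, $\psi=\chi$ and propagators $g(t)=-\ap\log(1+t^2)$ and $g'(t)$. Keeping only the term linear in $\chi$, set
\begin{equation}
\begin{aligned}
\cB[A]\cd\chi&=\big\lan\,(A\cd\psi)(0)\;U(0,\infty)\big\ran_{\rm line},\\
(L_Av)\cd\chi&=\big\lan\,U(-\infty,0)\;(v\cd\psi)(0)\;U(0,\infty)\big\ran_{\rm line}.
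\end{aligned}
\label{BL}
\end{equation}
Here $v_\mu$ is any matrix valued field. On plane waves these integrals converge for very negative ${\rm Re}\,s_{ij}$ and are continued from there. We have $\cB[A]=A+O(A^2)$ and $L_A=1+O(A)$. The coefficient of $\lambda_1\cdots\lambda_l$ in $\cB$ is denoted by $\cB_l(a_1,\dots,a_l)$.

Functionals of $A$ are formal series in the number of fields. We call one \emph{local} if each of its vertices is analytic at zero momenta. Our result consists of four statements.
\begin{enumerate}
\item[(i)] $\cL$ and $\Omega$ are local and invariant under non-abelian gauge transformations.
\item[(ii)] Their off-shell vertices are given to all orders in $\ap$ by
\begin{equation}
\Omega[A]=K^{\rm R}\big[\cB[A]\big],\qquad \cL[A]=K^{\rm NS}\big[\cB[A]\big].
\label{main}
\end{equation}
\item[(iii)] For every $m$ and generic on-shell momenta, the tree diagrams of (\ref{S}) with one $C$ vertex sum to the string amplitude (\ref{amp0}).
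\item[(iv)] There is a gauge invariant derivative expansion $\Lambda$ such that
\begin{equation}
\Omega=\Tr e^{2\pi\cF}+d_w\Lambda,\qquad \cF=w\cd A+\tfrac12F_{\mu\nu}\chi^\mu\chi^\nu .
\label{trans}
\end{equation}
The first term is Myers' action. By (\ref{adj}), the second couples only to $H$.
\end{enumerate}
We now verify these statements in turn.

\subsection{Locality and gauge invariance}

Use the superfields of Appendix A, with $z=(t,\theta)$, $\bX=X+\theta\psi$ and ${\bf a}=a_\mu(\bX)D\bX^\mu$. The coefficient of $\Tr(\lambda_1\cdots\lambda_m)$ in $\lan W\ran_\eps$ is
\begin{equation}
I_\eps=\int_{\rm cyc}\Big\lan\prod_{j=1}^m dz_j\,{\bf a}_j(z_j)\Big\ran_\eps .
\label{I}
\end{equation}
The propagator of $\bX$ is $-\ap\log(\eps^2+d_{ij}^2)$, where
\[
d_{ij}=2\sin(z_{ij}/2)\quad({\rm R}),\qquad d_{ij}=2\sin(t_{ij}/2)-\theta_i\theta_j\quad({\rm NS}).
\]
The exponentials give $\eps^{\ap\sum k_j^2}\prod_{i<j}(\eps^2+d_{ij}^2)^{s_{ij}/2}$. In this subsection and the next we treat the exponents $s_{ij}$ as independent complex variables, and set them equal to $2\ap k_i\cd k_j$ at the end. The only property of the mean value of $\bX$ that we use is its smoothness.

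After the $\theta$ integrals, $I_\eps$ is a finite sum of terms
\begin{equation}
\eps^{\ap\sum k_j^2}\int dt\;h(t)\prod_{i<j}\big(\eps^2+4\sin^2\tfrac{t_{ij}}2\big)^{s_{ij}/2-n_{ij}} .
\label{scalar}
\end{equation}
The $n_{ij}$ are integers, and $h$ is smooth in the angles and entire in the other variables. Some neighbouring angles may be set equal by the commutator in $F$.

Let $\cP$ be a partition of the cyclic word $1\cdots m$ into blocks of consecutive letters, and define
\[
e_\cP=\ap\sum_jk_j^2+\sum_{i<j\ \text{in the same block}}s_{ij}.
\]
We claim that the Mellin transform of (\ref{scalar}) is meromorphic in all variables, with at most simple poles on the hyperplanes $\nu+e_\cP\in\mathbb Z$.

The proof uses Hepp sectors \cite{Hepp}. Smoothing the cutoff at $\eps=1$ changes $\tilde I$ by an entire function. Let $x_1,\dots,x_m$ be the gaps between neighbouring angles, omitting any that are set to zero. By a partition of unity we may assume that one gap, say $x_m$, is bounded away from zero. Each $|2\sin(t_{ij}/2)|$ is then a sum of some of the other gaps times a smooth positive function.

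Split the domain according to the ordering of $x_1,\dots,x_{m-1},\eps$, and write the $c$-th largest of these numbers as $y_1\cdots y_c$. Every factor $\eps^2+4\sin^2(t_{ij}/2)$ becomes a monomial in the $y$'s times a smooth positive function. So $\tilde I$ is a sum of integrals of $\prod y_c^{\nu_c-1}$ against smooth functions. Taylor's formula continues these with simple poles at $\nu_c=0,-1,\dots$. There are two cases.
\begin{itemize}
\item If $y_c$ does not divide $\eps$, it divides none of the monomials. Then $\nu_c$ is a positive integer and gives no pole.
\item If $y_c$ divides $\eps$, then $\nu_c=\nu+e_\cP+\text{integer}$. Here $\cP$ is obtained by cutting the word at $x_m$ and at the gaps not divisible by $y_c$. Different values of $c$ give different $\cP$.
\end{itemize}
This proves the claim.

When all $|e_\cP|<\frac12$, the contour in (\ref{FP}) meets no pole. Therefore $\FP I$ is analytic there, which is locality. Moreover
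\begin{equation}
\FP I=\sum_\cP\ \mathop{\rm Res}_{\nu=-e_\cP}\tilde I(\nu).
\label{res}
\end{equation}

The loop $W$ is gauge invariant for smooth paths. The shift $2\pi w$ between its ends is harmless, since gauge parameters do not depend on the transverse coordinates. Order by order in $A$ this invariance is an integration by parts in $t$, which commutes with Wick contraction by smooth propagators. As $\FP$ is linear, (i) follows.

The same sector decomposition continues $K_r$, where there is no $\eps$, and the integrals (\ref{BL}), where the gaps are ordered together with the number $1$. Their poles lie where a non-empty sum of distinct $s_{ij}$ is an integer.

\subsection{Closed form of the vertices}

Each residue in (\ref{res}) is meromorphic in the $s_{ij}$, so it can be computed in any convenient open set. Fix $\cP$, with blocks $P_1,\dots,P_r$. Take ${\rm Re}\,s_{ij}$ very negative when $i$ and $j$ lie in the same block, and very positive otherwise. We will show that $\eps^{-e_\cP}I_\eps$ has a limit as $\eps\to0$. This limit is the residue, as one sees by letting $\nu+e_\cP\downarrow0$ in (\ref{FP}).

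Suppose that two points of one block are farther apart than $\sqrt\eps$, or that two points of different blocks are closer than $2\sqrt\eps$. The integrand of (\ref{scalar}) is then smaller than $|\eps^{e_\cP}|$ by a high power of $\eps$, and such configurations can be discarded. What remains is a set of small, separated clusters. When $r=1$ there are $m$ such regions, one for each choice of the large gap.

In a block of length $l$, choose any one vertex as the reference point $z_*=(t_*,\theta_*)$ and write
\begin{equation}
t_j=t_*+\eps\tau_j+\sqrt\eps\,\upsilon_j\theta_*,\qquad\theta_j=\theta_*+\sqrt\eps\,\upsilon_j ,
\end{equation}
with $\tau=\upsilon=0$ for the reference vertex. Then
\[
z_{ij}=\eps(\tau_{ij}-\upsilon_i\upsilon_j),\qquad
dz_j=\sqrt\eps\,d\tau_jd\upsilon_j,\qquad
D_j=\eps^{-1/2}(\partial_{\upsilon_j}+\upsilon_j\partial_{\tau_j}).
\]
In both sectors the propagator inside the block is $-2\ap\log\eps+g(\tau_{ij}-\upsilon_i\upsilon_j)+O(\eps)$. The constants $-2\ap\log\eps$ of all the blocks produce the factor $\eps^{e_\cP}$. The fields that are not contracted inside the block have the expansion
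\begin{equation}
\bX(z_j)=\bX(z_*)+\sqrt\eps\,\upsilon_jD\bX(z_*)+O(\eps).
\label{taylor}
\end{equation}

The block contains $l$ derivatives $D_j$ and $l-1$ relative integrations, which together give $\eps^{-1/2}$. These are $2l-1$ odd operations on the $\upsilon$'s. The $\upsilon$'s enter either through the even combinations $\tau_{ij}-\upsilon_i\upsilon_j$ or multiplied by $\sqrt\eps$. Hence every term that survives the $\upsilon$ integrals carries at least one $\sqrt\eps$. This cancels the $\eps^{-1/2}$, separately in each block.

The terms with exactly one $\sqrt\eps$ are linear in $D\bX(z_*)$. By (\ref{taylor}) they form the line integral (\ref{BL}) with $x=\bX(z_*)$ and $\chi=D\bX(z_*)$. The limit can be taken under the integral sign. Indeed, the factors inside a block decay as a high power of the $\tau_{ij}$, and the factors between blocks are uniformly bounded, together with the finitely many derivatives that occur.

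If the first vertex is the reference, the block $P$ thus becomes one normal ordered vertex with wave function $\cB_P=\cB_l(a_j,\ j\in P)$. We obtain
\begin{equation}
\FP I=\sum_{(1\cdots m)=(P_1\cdots P_r)}K_r(\cB_{P_1},\dots,\cB_{P_r}),
\label{cut}
\end{equation}
where the sum runs over the $2^m-1$ ways of cutting the cyclic word at one or more gaps. This is (ii). The individual terms of (\ref{cut}) have massless poles, but by section 3.1 these cancel in the sum.

We will also use the freedom in the choice of reference point. A block containing a distinguished vertex $v$, taken as its reference, becomes the vertex $L_Av$. This remains true if $v$ is held at a fixed point or is multiplied by a smooth function of its own position, because $z_*$ is not rescaled.

\subsection{Field equations}

Let $(\cM b)_\nu=\partial^\mu(\partial_\mu b_\nu-\partial_\nu b_\mu)$ be the free Maxwell operator, and define
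\begin{equation}
E[A]=L_A^{-1}\cM\,\cB[A].
\label{E}
\end{equation}
We show that $E$ is local, and that $E=0$ implies the field equations of $\cL$.

First we derive a Ward identity for $K^{\rm NS}_{r+1}(b_0,\dots,b_r)$. Take off-shell plane waves with all ${\rm Re}\,k_i\cd k_j$ large, so that total derivatives can be dropped. Let $\beta=\beta_0\cos(t/2)$, with $\beta_0$ odd, and put
\[
\delta\bX=\beta(\partial_\theta-\theta\partial_t)\bX,\qquad\sigma=2\theta\dot\beta=\beta_0\,\theta\sin\tfrac t2 .
\]
Direct differentiation gives
\begin{equation}
\delta{\bf b}=\beta\,\partial_\theta{\bf b}-\partial_t(\beta\theta\,{\bf b}),\qquad
\delta d_{ij}=\tfrac12(\sigma_i+\sigma_j)\,d_{ij}.
\label{var}
\end{equation}
Fix $z_0=(0,0)$ and integrate over the other vertices. By the first formula, the variation of the correlator is $\beta_0K^{\rm NS}_{r+1}/2\pi$.

By the second formula, the same variation results from adding $-\ap(\sigma_i+\sigma_j)$ to the propagator between distinct vertices. If this term were added to the self-contractions as well, its effect would be $-\ap\,\partial_x\cd\partial_c$ at $c=0$, acting on the correlator with mean value $\bX^\mu=x^\mu+c^\mu\sigma$. The self-contraction that must be subtracted at each vertex is
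\[
\ap\big(k^2\sigma\,{\bf b}-i\,\xi\cd k\,(D\sigma)\,e^{ik\cdot\bX}\big)
=-\ap\sigma\,(\cM b)_\mu(\bX)D\bX^\mu+D(\cdots).
\]
The left side vanishes at $z_0$, where $\sigma=D\sigma=0$. Removing $\beta_0$, we find
\begin{equation}
\begin{aligned}
K^{\rm NS}_{r+1}=2\pi\ap\!\!\int\limits_{0<t_1<\dots<t_r<2\pi}\!\!d^rt\,\Big[&\sum_{j=1}^r\sin\tfrac{t_j}2\,
\Big\lan V^{(-1)}_{b_0}(0)\,V^{(-1)}_{\cM b_j}(t_j)\prod_{i\ne0,j}V^{(0)}_{b_i}(t_i)\Big\ran\\
&+\partial_x\cd\partial_\chi\Big\lan V^{(-1)}_{b_0}(0)\prod_{i\ne0}V^{(0)}_{b_i}(t_i)\Big\ran_\chi\,\Big|_{\chi=0}\Big].
\end{aligned}
\label{ward}
\end{equation}
The subscript $\chi$ means that $\psi$ has mean value $\chi\sin(t/2)$. The identity extends to all momenta by analytic continuation.

The regulated counterparts of the two terms in (\ref{ward}) are
\begin{align*}
\cG_A(v,v')&=2\pi\ap\FP\int_0^{2\pi}dt\,\sin\tfrac t2\,
\big\lan\Tr\,(v\cd\psi)(0)\,U(0,t)\,(v'\cd\psi)(t)\,U(t,2\pi)\big\ran^{\rm NS}_\eps,\\
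J_{A\,\mu}(v)&=2\pi\ap\FP\,\frac{\partial}{\partial\chi^\mu}
\big\lan\Tr\,(v\cd\psi)(0)\,U(0,2\pi)\big\ran^{\rm NS}_{\eps,\chi}\,\Big|_{\chi=0}.
\end{align*}
Both are local by section 3.1. We evaluate them by section 3.2, with $v$ and $v'$ as reference points. In superspace $v'$ carries the weight $\theta\sin(t/2)$. If $v'$ lies in the block of $v$, this weight is $O(\eps^{3/2})$, so such blocks do not contribute. Hence $\cG_A(v,v')$ and $\partial^\mu J_{A\,\mu}(v)$ are the two terms of (\ref{ward}), traced and summed over $r$, with the replacements $b_0\to L_Av$, $b_i\to\cB[A]$ and $\cM b_j\to L_Av'$.

For the same reason, the variation of $\cL$ under $\delta A=v$ is $\sum_r\Tr K^{\rm NS}_{r+1}(L_Av,\cB,\dots,\cB)$. Since $\cM\cB=L_AE$, equation (\ref{ward}) becomes
\begin{equation}
\delta_v\cL=\cG_A(v,E[A])+\partial^\mu J_{A\,\mu}(v).
\label{grad}
\end{equation}

At $A=0$, on plane waves of momenta $k$ and $k'$,
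\begin{equation}
\cG_0(v,v')=(2\pi\ap)^2f_2(2\ap k\cd k')\Tr(v\cd v'),\qquad
f_2(s)=\int_0^{2\pi}\frac{dt}{2\pi}\big(2\sin\tfrac t2\big)^s=\frac{\Gamma(1+s)}{\Gamma(1+\frac s2)^2}.
\label{f2}
\end{equation}
Take the coefficient of $\Tr(\lambda_0\lambda_1\cdots\lambda_m)$ in (\ref{grad}), where the label $0$ refers to $v$. It expresses $f_2\,\xi_0\cd E_m$ in terms of local vertices and the $E_l$ with $l<m$. Since $f_2(0)=1$ and $\xi_0$ is arbitrary, $E$ is local by induction.

Every term of (\ref{grad}) is therefore analytic, and we may set the total momentum to zero. The term with $J$ then vanishes, so any solution of $E=0$ is a stationary point of $\int\cL$. By (\ref{f2}) the kinetic operator is proportional to $f_2(-2\ap k^2)\cM$, which has the standard normalization on shell.

\subsection{Massless poles and contact terms for every $m$}

Let $a=\sum_j\lambda_ja_j$, with $k_j^2=k_j\cd\xi_j=0$, and work to first order in each $a_j$. Take small momenta for which no non-empty sum of distinct $s_{ij}$ vanishes. This is the generic case for $p\ge2$, because non-collinear future directed momenta have all $s_{ij}<0$.

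The sum of tree diagrams with one $C$ vertex is the multilinear term of $\mu_p(C,\Omega[A_{\rm cl}])$, where $A_{\rm cl}=a+O(a^2)$ solves the field equations of $\cL$ \cite{tree}. This solution is unique up to gauge transformations. Indeed, at the first order where two solutions differ, the difference is annihilated by $\cM$ at a momentum with $k^2\ne0$, and is therefore a gradient. Since $\Omega$ is gauge invariant, we may use any solution.

We choose
\begin{equation}
A_{\rm cl}=\cB^{-1}[a],
\end{equation}
where the inverse is computed recursively in the number of fields. Its coefficients are finite at the chosen momenta. It solves the field equations, because $E[A_{\rm cl}]=L_{A_{\rm cl}}^{-1}\cM a=0$. By (\ref{main}),
\begin{equation}
\mu_p\big(C,\Omega[A_{\rm cl}]\big)=\mu_p\big(C,K^{\rm R}[a]\big).
\label{match}
\end{equation}
The coefficient of $\Tr(\lambda_1\cdots\lambda_m)$ on the right is the string amplitude (\ref{amp}). The equality extends from small momenta by analytic continuation, which proves (iii). No term has been dropped, so the contact terms agree as well as the poles.

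\subsection{Corrections to Myers terms}

Let ${\cal V}$ be the integrand in (\ref{W}). The Bianchi identity gives $Q{\cal V}=\partial_t(A\cd\psi)+[{\cal V},A\cd\psi]$, and hence $QW=0$. This is the closedness of Bismut's Chern character \cite{Bis}. Using (\ref{Delta}) with $G_\eps$, we get $\Delta^lW=Q\,\Delta^{l-1}\cR W$ for $l\ge1$. On the mean values $W$ equals $\Tr e^{2\pi\cF}$. This proves (\ref{trans}), with
\begin{equation}
\Lambda=\sum_{l\ge1}\frac1{l!}\FP\,\Delta^{l-1}\cR W\Big|_{X=x+wt,\ \psi=\chi}.
\label{Lam}
\end{equation}
The finite parts exist because these integrals are derivatives of (\ref{scalar}) with respect to its exponents. They are gauge invariant because $\Delta$ and $\cR$ act only on $X$ and $\psi$.

In the leading term, $2\pi w\cd A=2\pi\ap\,iq_\perp\cd\phi$ generates the Taylor expansion of $C$. The components $F_{ab}$, $F_{ai}$ and $F_{ij}$ generate the Chern character, the pull-back and the commutator terms. The trace of an exponential is automatically symmetrized. This is Myers' action in the Clifford form of \cite{HM}, and (iv) is established.

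We now evaluate the term $l=1$. Put $\rho_\mu=F_{\mu\nu}\chi^\nu$. The derivative $\delta/\delta\psi^\mu$ inserts $\rho_\mu$ into the loop. The derivative $\delta/\delta X_\mu$ either acts covariantly on this insertion or inserts $\nabla^\mu\cF$ elsewhere. Thus
\[
\cR W=\pi G_\eps(0)\Tr\big(\nabla^\mu\rho_\mu\,e^{2\pi\cF}\big)
+\pi\int_0^{2\pi}dt\,G_\eps(t)\Tr\big(\rho_\mu\,e^{t\cF}\,\nabla^\mu\cF\,e^{(2\pi-t)\cF}\big).
\]
Since $G_\eps(0)=-2\ap\log\eps$ has no finite part, we find, to all orders in the fields,
\begin{equation}
\Lambda=-2\pi\ap\int_0^{2\pi}dt\,\log\big(2\sin\tfrac t2\big)
\Tr\big(\rho_\mu\,e^{t\cF}\,\nabla^\mu\cF\,e^{(2\pi-t)\cF}\big)+O(\ap^2).
\label{first}
\end{equation}
Here $\ap$ is counted at fixed $w$ and $\chi$, so it counts pairs of extra derivatives.

The integrals of $1$, $t$ and $t^2$ against $\log(2\sin\frac t2)$ are $0$, $0$ and $-4\pi\zeta(3)$. So (\ref{first}) vanishes for commuting fields, in agreement with \cite{Has,Wyl}. For $N>1$ it begins with
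\begin{equation}
\Lambda=4\pi^2\zeta(3)\,\ap\,\Tr\big(\rho_\mu\,[\cF,[\cF,\nabla^\mu\cF]]\big)+\cdots .
\label{z3}
\end{equation}
This coupling has four open string fields and cannot be seen in the amplitudes of \cite{H10,HP,Hlater,HH}. We have not found it in the literature.

As a check, take four scalars with the same complex null transverse polarization $\xi$. Conservation of transverse angular momentum forbids all exchange diagrams. In (\ref{amp}) every contraction of a polarization vanishes, and
\[
K^{\rm R}_4=(w\cd\xi)^4\Big[\frac{(2\pi)^4}{6}-4\pi^2\zeta(3)\,(s_{12}+s_{23}+s_{34}+s_{41}-2s_{13}-2s_{24})+O(s^2)\Big].
\]
We used the measures $\frac12(2\pi-t)^2dt$ for neighbouring points and $t(2\pi-t)dt$ for opposite points. On the field theory side, $d_w$ of (\ref{z3}) gives
\[
8\pi^2\zeta(3)\ap\Tr\big(\partial_\mu\cF\,\partial^\mu\cF\,\cF\cF-\partial_\mu\cF\,\cF\,\partial^\mu\cF\,\cF\big),
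\]
which has the same four-point vertex. Since there are no exchange diagrams, no field redefinition that respects transverse rotations can remove this coupling.

\subsection{Contact terms for the $p+2=n$, $p=n$ and $p-2=n$ cases}

We return to three open strings. Give $\chi$ weight one and $w$ weight two. The weights are matched separately by $\Omega[A_{\rm cl}]=K^{\rm R}[a]$, since $A_{\rm cl}$ contains neither variable. For $\lan V_CV_\phi V_AV_A\ran$, the weights $2$, $4$ and $6$ are the cases $p+2=n$, $p=n$ and $p-2=n$ of \cite{HP}, where $n$ is the rank of $H$.

Consider weight two. Evaluating (\ref{Lam}) in Fock-Schwinger gauge shows that its weight one part is $2\pi\Tr(\ell\cd\chi)$, for some covariant $\ell_\mu=O(\ap)$. In terms of the new field $A'=A+\ell$, the weight two part of $\Omega$ is exactly $2\pi\,d_w\Tr(A'\cd\chi)$. (The abelian version of this argument is in \cite{Wyl}.) Its scalar part is the uncorrected coupling $\Tr(\phi^i)H_{ia_0\cdots a_p}$ used in \cite{HP}. In these variables, the diagrams with this linear $C$ vertex give the entire weight two amplitude for every $m$, including the contact terms.

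For the other two weights we need, with $I_3=\prod_{i<j}|2\sin(t_{ij}/2)|^{s_{ij}}$ and $0=t_1<t_2<t_3<2\pi$,
\[
\int dt_2dt_3\,I_3=2\pi^2h_3,\qquad k_i\cd k_j\int dt_2dt_3\,G'(t_{ji})\,I_3=-2\pi f_3 .
\]
The second formula holds for $(i,j)=(1,2),(2,3),(3,1)$; the three cases are equal by integration by parts. These integrals are known \cite{GM,HP}. With $s_{123}=s_{12}+s_{13}+s_{23}$,
\begin{align*}
h_3&=\Gamma\big(1+\tfrac{s_{123}}2\big)\prod_{i<j}\frac{\Gamma(1+s_{ij})}{\Gamma(1+\frac{s_{ij}}2)\,\Gamma(1+\frac{s_{123}-s_{ij}}2)},\\
f_3&=\frac{2^{s_{123}}}{\sqrt\pi}\,\Gamma\big(\tfrac{1+s_{123}}2\big)\prod_{i<j}\frac{\Gamma(1+\frac{s_{ij}}2)}{\Gamma(1+\frac{s_{123}-s_{ij}}2)} .
\end{align*}
In the notation of \cite{HP}, $(s_{12},s_{13},s_{23})=-2(t,s,u)$, $L_1=2\pi^{5/2}h_3$ and $L_2=-\pi^{3/2}f_3/t$.

Each derivative on a propagator lowers the weight by two. The weight six part of $K^{\rm R}_3$ is therefore proportional to $h_3$. Its weight four part is $f_3$ times an expression independent of $\ap$. That expression is fixed by (\ref{cut}) at $\ap=0$, where $\Omega=\Tr e^{2\pi\cF}$. Write $\hat a=a\cd\chi$ and $\cF_j=d_w\hat a_j$, and take $K^{\rm R}_2$ and $\cB_2$ from Appendix B. The cubic vertex of (\ref{S}) at weights six and four is then
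\begin{equation}
\frac{(2\pi)^3}{2}h_3\,\cF_1\cF_2\cF_3+(2\pi)^2\sum_{\rm cyclic}
\Big\{f_3\,\hat a_1\hat a_2+\big[f_2(s_{13}+s_{23})-f_3\big]\,d_w\hat\cB_2(a_1,a_2)\Big\}\cF_3 .
\label{cubic}
\end{equation}
This holds off shell, for arbitrary polarizations, and to all orders in $\ap$. The duplication formula gives $f_3=f_2(s_{13}+s_{23})$ at $s_{12}=0$. So the pole of $\cB_2$ cancels, as (i) requires.

\section{Conclusion}

We have shown that the local action (\ref{S}), with vertices (\ref{main}), reproduces every disk amplitude of one RR field with gauge fields and scalars. This extends the pole matching of \cite{HP} to all multiplicities and to all contact terms. It also fixes the commutator terms that three open strings cannot detect, such as (\ref{z3}).

Hatefi and Park asked why pure open string vertices reproduce the poles of an amplitude containing a closed string. Equation (\ref{main}) gives a precise answer. A small cluster of boundary operators is insensitive to the closed string and to the spin structure, so the same map $\cB$ appears in $\cL$ and in $\Omega$.

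Our results concern bosonic open strings on the disk, in flat space and to linear order in $C$. The sum over the number of fields is formal. Beyond (\ref{first}) and (\ref{cubic}), the coefficients are explicit integrals that we have not evaluated, and off shell they depend on the regulator. It would be useful to find the field redefinition that relates $\cL$ to the action of \cite{Jej}. Since sections 3.1 and 3.2 allow any smooth mean value, we expect the method to apply to NS-NS fields as well.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Conventions}

The metric is mostly plus. Greek indices are ten-dimensional. As vector indices, $a,b$ are along the brane and $i,j$ are transverse. In superspace,
\[
dz=dt\,d\theta,\qquad\int d\theta\,\theta=1,\qquad D=\partial_\theta+\theta\partial_t,\qquad z_{ij}=t_i-t_j-\theta_i\theta_j ,
\]
so that ${\bf a}=V^{(-1)}_a+\theta V^{(0)}_a$.

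In an ordered integral, each pair of neighbours carries the factor
\[
\Theta(z_{j+1,j})=\Theta(t_{j+1,j})+\theta_j\theta_{j+1}\,\delta(t_{j+1,j}).
\]
A $\delta$ term replaces $V^{(0)}_{a_j}V^{(0)}_{a_{j+1}}$ by $V^{(-1)}_{a_j}V^{(-1)}_{a_{j+1}}$ at a common point, and the product of two adjacent $\delta$ terms vanishes. This reproduces the term $A_\mu A_\nu\psi^\mu\psi^\nu$ of (\ref{W}) and gives (\ref{I}). On the circle $z_{m+1}=(t_1+2\pi,\pm\theta_1)$, with the upper sign for R.

To prove (\ref{adj}), note that $q\wedge C$ corresponds to $\frac12(\slashed q\slashed C+(-1)^{|C|}\slashed C\slashed q)$, and that $\slashed qM_p=2(-1)^pM_p\slashed q_R$. The trace vanishes unless $|C|+p+|\omega|$ is even. With the normalization of the pairing understood,
\begin{equation}
(dC,\omega)=i\,{\rm tr}\Big[\slashed CM_p\big(\slashed\omega\,\slashed q_L+(-1)^{|\omega|}\slashed q_R\,\slashed\omega\big)\Big].
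\end{equation}
Left multiplication by $\gamma^\mu$ acts on $\omega$ as $\kappa^{-1}\chi^\mu+\kappa\,\partial/\partial\chi_\mu$. Right multiplication acts as $(-1)^{|\omega|}(\kappa^{-1}\chi^\mu-\kappa\,\partial/\partial\chi_\mu)$. Now use $q_L+q_R=-\sum k_j$, $q_L-q_R=q_\perp$ and $\kappa^2=-i\ap$.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Analysis of $\lan V_CV_1V_2\ran$}

For $m=2$, the terms of $\omega_2$ that contain $G'$ are total derivatives. Hence
\begin{equation}
K^{\rm R}_1=2\pi\cF_1,\qquad K^{\rm R}_2=(2\pi)^2f_2(s_{12})\,\cF_1\cF_2 ,
\end{equation}
with the familiar form factor of \cite{HK}. The expansion $f_2(-2x)=1+\frac{\pi^2}6x^2+2\zeta(3)x^3+\cdots$ gives the coefficients $b_n$ of \cite{HP}.

On the line, the only integral needed is $\int_0^\infty dt\,g'\,e^{-k_1\cdot k_2\,g}=1/k_1\cd k_2$. With $k=k_1+k_2$,
\begin{equation}
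\cB_2(a_1,a_2)=\frac{i}{k_1\cd k_2}\Big[(\xi_2\cd k_1)\,\xi_1-(\xi_1\cd k_2)\,\xi_2+(\xi_1\cd\xi_2)\,k_2\Big]e^{ik\cdot x}.
\label{B2}
\end{equation}
The sum $\cB_2(a_1,a_2)+\cB_2(a_2,a_1)$ is a gradient, on which $K^{\rm R}_1$ vanishes. So the quadratic vertex of $\Omega$ is $K^{\rm R}_2$ itself.

Finally we test the locality of (\ref{E}). In $L_A$, a field $a$ to the right of $v$ contributes $\cB_2(v,a)$, and one to the left contributes $-\cB_2(v,a)$. Substituting (\ref{B2}), with no use of the mass shell conditions,
\begin{equation}
\begin{aligned}
E_2&=\cM\cB_2(a_1,a_2)-\cB_2(\cM a_1,a_2)+\cB_2(\cM a_2,a_1)\\
&=i\Big[\xi_1\cd(k_1+2k_2)\,\xi_2-\xi_2\cd(k_2+2k_1)\,\xi_1+(\xi_1\cd\xi_2)(k_1-k_2)\Big]e^{ik\cdot x}.
\end{aligned}
\end{equation}
The pole has cancelled, and what remains is the quadratic term of $\nabla^\mu F_{\mu\nu}$.

\begin{thebibliography}{99}
\bibitem{Pol} J.~Polchinski, hep-th/9510017.
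\bibitem{Myers} R.~C.~Myers, hep-th/9910053.
\bibitem{H10} E.~Hatefi, arXiv:1003.0314.
\bibitem{HP} E.~Hatefi and I.~Y.~Park, ``More on closed string induced higher derivative interactions on D-branes,'' arXiv:1203.5553.
\bibitem{Hlater} E.~Hatefi, arXiv:1211.2413, arXiv:1506.08802, arXiv:1603.05245.
\bibitem{HH} A.~Hatefi and E.~Hatefi, ``Classification of Chern-Simons couplings and deformed pull-backs on D-branes,'' arXiv:2611.26374.
\bibitem{ST} S.~Stieberger, arXiv:0907.2211; S.~Stieberger and T.~R.~Taylor, arXiv:1510.01774.
\bibitem{Cao} Q.~Cao, arXiv:2504.15702; Q.~Cao and L.~Zhang, arXiv:2611.02730.
\bibitem{Jej} V.~Jejjala, ``The non-Abelian D-brane effective action from the Drinfeld associator,'' arXiv:2612.39767.
\bibitem{AT} E.~S.~Fradkin and A.~A.~Tseytlin, Phys.\ Lett.\ B163 (1985) 123; O.~D.~Andreev and A.~A.~Tseytlin, Nucl.\ Phys.\ B311 (1988) 205.
\bibitem{CLNY} C.~G.~Callan, C.~Lovelace, C.~R.~Nappi and S.~A.~Yost, Nucl.\ Phys.\ B308 (1988) 221.
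\bibitem{KL} P.~Kraus and F.~Larsen, hep-th/0012198; T.~Takayanagi, S.~Terashima and T.~Uesugi, hep-th/0012210.
\bibitem{Has} K.~Hashimoto, hep-th/9909095.
\bibitem{Wyl} N.~Wyllard, hep-th/0008125; see also P.~Grange, hep-th/0207211.
\bibitem{BSFT} M.~Mari\~no, hep-th/0103089; V.~Niarchos and N.~Prezas, hep-th/0103102.
\bibitem{RG} I.~R.~Klebanov and L.~Susskind, Phys.\ Lett.\ B200 (1988) 446; S.~L.~Shatashvili, hep-th/9311177; S.~A.~Frolov, hep-th/0104042.
\bibitem{LM} H.~Liu and J.~Michelson, hep-th/0107172.
\bibitem{Hepp} K.~Hepp, Commun.\ Math.\ Phys.\ 2 (1966) 301.
\bibitem{tree} D.~G.~Boulware and L.~S.~Brown, Phys.\ Rev.\ 172 (1968) 1628; A.~A.~Rosly and K.~G.~Selivanov, hep-th/9611101.
\bibitem{Bis} J.-M.~Bismut, Commun.\ Math.\ Phys.\ 98 (1985) 213.
\bibitem{HM} S.~F.~Hassan and R.~Minasian, hep-th/0008149.
\bibitem{GM} M.~R.~Garousi and R.~C.~Myers, hep-th/0010122; A.~Fotopoulos, hep-th/0104146.
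\bibitem{HK} A.~Hashimoto and I.~R.~Klebanov, hep-th/9604065.
\end{thebibliography}

\end{document}
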